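\documentclass[a4paper,UKenglish]{lipics}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\red}{\rightarrow^{*}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\join}{\downarrow}
\newcommand{\rb}[1]{\llbracket #1\rrbracket}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\lin}[1]{\overline{#1}}

\title{Confluence of constructor-sharing rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The union of two confluent rewrite systems need not be confluent when they share constructors. We prove that the only obstruction is a \emph{cycle}: a conversion between a term and a constructor context around that same term. Confluent systems without cycles have a confluent union without cycles, with no assumption on linearity, termination or overlaps. Conversely, a confluent system with a cycle loses confluence when combined with a suitable terminating, confluent system of two rules. For systems that may have cycles we introduce \emph{cyclic confluence}, and show that among overlay systems it is the weakest modular condition satisfied by all orthogonal systems. When the shared constructors have arity at most one, we determine all classes of systems for which confluence is modular. These results give optimal answers to Problem~59 of the RTA list.
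\end{abstract}

\section{Introduction}
\label{s:intro}

By Toyama's theorem, confluent systems over disjoint signatures have a confluent union, however non-linear or non-terminating they are~\cite{Toyama87}. The components of an actual specification usually share their data constructors, and then the theorem fails: a three-rule system from Huet's paper~\cite{Huet80} splits into two confluent halves with a single constructor in common~\cite{KO92}. Kurihara and Krishna Rao asked which conditions restore modularity, in particular conditions independent of termination. This is Problem~59 of the RTA list~\cite{DJK93}.

Several sufficient conditions are known. It is enough that both systems be left-linear~\cite{RV80}. Ohlebusch showed that it is also enough that both be normalizing, or that neither have a collapsing or constructor-lifting rule~\cite{Ohlebusch94}. See~\cite{MT93,Dershowitz97} for results that assume termination. A separate line of work proves confluence of non-left-linear, non-terminating systems directly, under a global hypothesis such as relative termination~\cite{KH12}, weak shallowness~\cite{SOO26} or layering~\cite{LJO15}. In the last of these papers, Liu, Jouannaud and Ogawa trace Huet's example to an overlap that fails only because of the occur-check. They analyze such overlaps by cyclic critical pairs, provided rewriting never increases the nesting of redexes. To our knowledge, none of this work gives a necessary and sufficient condition for modularity.

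We show that the occur-check explains every failure of modularity. Call a system \emph{acyclic} if no term is convertible to a term that contains it strictly below shared constructors only.
\begin{itemize}
\item Acyclic confluent systems have an acyclic confluent union (Theorem~\ref{t:acyclic}). This holds for arbitrary systems, and contains Toyama's theorem and the two conditions of Ohlebusch quoted above. A system can be combined with every terminating confluent system if and only if it is confluent and acyclic.
\item A system may instead \emph{tolerate} cycles, meaning that it stays confluent when regular constructor streams are added. This condition is modular for overlay systems, which may moreover be mixed with arbitrary left-linear confluent ones (Theorem~\ref{t:cyclic}). An overlay system can be combined with every orthogonal system if and only if it satisfies the condition.
\item For constructors of arity at most one, the setting of Huet's example, we classify all sufficient conditions, again for arbitrary systems. Each of them amounts to fixing a set of periods that the systems may produce and must tolerate (Theorem~\ref{t:unary}).
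\end{itemize}

The induction on layers, and the replacement of foreign subterms by variables, come from the proofs of Toyama's theorem~\cite{Toyama87,KMTV94,JT08,FMZO15}. With shared constructors a foreign subterm may go on producing constructors forever, so it cannot first be reduced to a stable form. Our new tool, called a \emph{chart}, unfolds only the finitely many constructors that a given conversion inspects. Acyclicity is a constructor version of the simplicity of equational theories~\cite{BHS89}. Cyclic systems are adapted from~\cite{LJO15}, and our use of them as test partners is analogous to the use of projection rules for modular termination~\cite{Gramlich94}.

Section~\ref{s:terms} fixes notations, Section~\ref{s:cycles} introduces cycles and Section~\ref{s:charts} charts. The three theorems are proved in Section~\ref{s:main}, and Section~\ref{s:conclusion} says what remains open.

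\section{Terms, rewriting, and shared constructors}
\label{s:terms}

We follow~\cite{Terese} for the basic notions. Terms are finite, and $\cX$ is an infinite set of variables. In a rule $l\ra r$, the term $l$ is not a variable and contains all variables of $r$. We write $\red$ for reduction, $\conv$ for conversion and $\join$ for joinability. The \emph{linearization} $\lin{t}$ of $t$ has a fresh variable for each variable occurrence of $t$. A system is \emph{overlay} if no linearized lefthand side unifies with the linearization of a non-variable proper subterm of a lefthand side. Overlaps at the root are unrestricted, so all constructor systems are overlay.

A set $\cC$ of \emph{shared constructors} is fixed throughout. A \emph{$\cC$-system} is a rewrite system over a signature $\cC\uplus\cD$ whose lefthand sides have their root in $\cD$. The symbols of $\cD$ are \emph{private}; some of them may be constructors too. Whenever we form a union of $\cC$-systems, their private symbols are assumed disjoint.

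Let $R_1,\dots,R_k$ be $\cC$-systems, $R_i$ being over $\cF_i=\cC\uplus\cD_i$. Arrows without a subscript refer to their union. Given a set $\cG$ of symbols and a set $U$ of terms, let $\cT(\cG,U)$ be the least set that contains $U$ and is closed under the symbols of $\cG$. We stratify terms by
\[
T_0=\cT(\cC,\cX),\qquad A^i_n=\cT(\cF_i,T_n),\qquad T_{n+1}=\cT\Big(\cC,\bigcup\nolimits_i A^i_n\Big).
\]
A set of terms closed under rewriting is \emph{confluent} if any two reducts of any of its members are joinable. On such a set, $\join$ is an equivalence. We speak of its \emph{classes}; finitely many members of a class always have a common reduct.

\begin{lemma}
\label{l:layers}
\begin{enumerate}[(i)]
\item We have $T_n\subseteq A^i_n\subseteq T_{n+1}$. These sets are closed under subterms, rewriting and the symbols of $\cC$, and every term belongs to some $T_n$.
\item A term of $T_{n+1}$ with root in $\cD_i$ belongs to $A^i_n$.
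\item If all the sets $A^i_n$, $1\le i\le k$, are confluent, then so is $T_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), only closure under rewriting needs an argument, by induction on $n$ and on terms. A term of $A^i_n\setminus T_n$ has its root in $\cF_i$, so a step at its root uses a rule $l\ra r$ of $R_i$. The matching substitution takes its values among subterms, and $r$ is a term over $\cF_i$, so the result is in $A^i_n$. No step applies at a constructor, which gives closure for $T_{n+1}$ and also (iii). For (ii), the term lies in some $A^j_n$, and it lies in $T_n$ if $j\ne i$.
\end{proof}

\section{Cycles}
\label{s:cycles}

Following~\cite{LJO15}, we call NKH the system of Newman, Klop and Huet,
\[
\{f(x,x)\ra a,\ f(x,c(x))\ra b\}\ \cup\ \{g\ra c(g)\}.
\]
Its two halves are confluent and share only $c$, yet $f(g,g)$ reduces to both $a$ and $b$. One half produces a solution of $x=c(x)$, and the other is confluent only as long as there is none. There are accordingly two remedies: forbid the production of such solutions, or require that they be tolerated.

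\begin{definition}[Cycles]
A \emph{guard} is a non-empty context $\kappa[\cdot]$ in which all symbols above the hole belong to $\cC$; the side arguments are arbitrary terms. A \emph{cycle} is a conversion $t\conv\kappa[t]$ where $\kappa$ is a guard. A $\cC$-system is \emph{acyclic} if it has no cycle.
\end{definition}

\begin{example}
\label{e:acyclic}
Every system is acyclic when $\cC$ is empty or contains only constants. A confluent normalizing system is acyclic, since the normal form of $\kappa[t]$ strictly contains that of $t$. A system whose righthand sides all have a private root is acyclic, since conversion does not change the constructor top of a term.

Acyclicity does not exclude infinite data. Let $\cC=\{\mathit{cons},s\}$, and consider the rule $\mathit{from}(x)\ra\mathit{cons}(x,\mathit{from}(s(x)))$. Convertible terms unfold to the same, possibly infinite, constructor tree. By induction on terms, no subtree of such a tree occurs strictly inside itself: in the case of $\mathit{from}(u)$, a repetition would give one in the tree of $u$. This system is therefore acyclic, whereas $\mathit{rep}(x)\ra\mathit{cons}(x,\mathit{rep}(x))$ is not.
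\end{example}

In a confluent set, a term joinable with $c(w_1,\dots,w_m)$, where $c\in\cC$, reduces to some $c(w'_1,\dots,w'_m)$ with $w_j\red w'_j$. Hence all constructor-rooted members of a class have the same root, and their $j$-th arguments all lie in the same class. We call these argument classes the \emph{children} of the class. A cycle $t\join\kappa[t]$ is a closed walk along the child relation.

\begin{lemma}
\label{l:children}
Assume that $T_{n+1}$ is confluent.
\begin{enumerate}[(i)]
\item If a class of $T_{n+1}$ meets $A^i_n$, then so do its children.
\item If $t\join\kappa[t]$ is a cycle in $T_{n+1}$, then for some $i$ the term $t$ and the side arguments of $\kappa$ can be replaced by joinable terms of $A^i_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A member of $A^i_n$ in the class reduces to a constructor-rooted term, whose arguments are in $A^i_n$.

(ii) Take a term of least size among all members of the classes on the closed walk. It is not constructor-rooted, since otherwise one of its arguments would be a smaller member of the next class. So it lies in some $A^i_n$. Now apply (i) along the walk.
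\end{proof}

We turn to the second remedy.

\begin{definition}[Cyclic confluence]
A \emph{cyclic system} $G$ is a finite $\cC$-system with exactly one rule for each of its private symbols $y$, of the form
\[
y(x_1,\dots,x_h)\ra c(u_1,\dots,u_m),\qquad c\in\cC .
\]
Here the \emph{parameters} $x_1,\dots,x_h$ are distinct variables, and each $u_j$ is a parameter or a term $y'(x_1,\dots,x_h)$ with $y'$ private to $G$. A $\cC$-system $R$ is \emph{cyclically confluent} if $R\cup G$ is confluent for every cyclic system $G$, including the empty one.
\end{definition}

Cyclic systems are orthogonal. The rules for $g$ and $\mathit{rep}$ above are examples. Parameters allow private symbols of $R$ to appear in the side arguments of a cycle.

Suppose that all constructors have arity at most one. A guard is then a non-empty word $\pi$ of unary constructors. In a confluent system, the \emph{period} of a term $t$ is the shortest such word with $t\join\pi(t)$, if there is one. The \emph{ring} of the word $c_1\cdots c_m$ is the cyclic system $\{y_1\ra c_1(y_2),\dots,y_m\ra c_m(y_1)\}$.

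\section{Charts}
\label{s:charts}

In this section we fix $i$ and $n$, and assume that $T_n$ is confluent. We want to translate a conversion in $A^i_n$ into a conversion of a system $H=R_i\cup G$, with $G$ cyclic, and to translate joinability back.

Terms over the signature of $H$ are called \emph{abstract}. An \emph{atom} is an abstract term which is a variable or has a private symbol of $G$ at its root. A \emph{valuation} $\nu$ assigns terms of $T_n$ to the private symbols of $G$ and to finitely many variables; we only consider abstract terms over these variables. The \emph{value} $\rb{p}$ of an atom $p$ is the image of its root under $\nu$, whatever its arguments are. For $f\in\cF_i$ we put $\rb{f(\vec p)}=f(\rb{\vec p})$.

A term $u$ \emph{realizes} $p$, written $u\Vdash p$, if either
\begin{itemize}
\item $p$ is an atom, $u\in T_n$ and $u\join\rb{p}$; or
\item $p=f(\vec p)$ and $u=f(\vec u)$, with $f\in\cF_i$ and $u_j\Vdash p_j$ for all $j$.
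\end{itemize}
Note that $u\Vdash p$ implies $u\join\rb{p}$.

\begin{definition}[Charts]
Let $Z\subseteq T_n$ be finite and closed under subterms. A \emph{chart} of $Z$ consists of a cyclic system $G$, a valuation $\nu$, a set $P$ of abstract terms and a map $\psi:Z\ra P$ such that:
\begin{enumerate}[(C1)]
\item $\psi(w)\conv_H\psi(w')$ for all joinable $w,w'\in Z$;
\item $\psi(f(\vec w))\conv_H f(\psi(\vec w))$ for all $f(\vec w)\in Z$ with $f\in\cF_i$;
\item every $w\in Z$ reduces to a term realizing $\psi(w)$;
\item $P$ is closed under subterms and $H$-rewriting, the values of its members lie in $T_n$, and $\rb{p}\join\rb{p'}$ whenever $p\in P$ and $p\ra_H p'$.
\end{enumerate}
\end{definition}

A chart extends to the layer above it. A term $t\in A^i_n$ is \emph{covered} if all its subterms that lie in $T_n$ belong to $Z$. For such a term put $\hpsi(t)=\psi(t)$ if $t\in T_n$. Otherwise $t=f(\vec t)$ with $f\in\cF_i$, and we put $\hpsi(t)=f(\hpsi(\vec t))$. Then $\hpsi(t)$ belongs to $\hP=\cT(\cF_i,P)$.

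\begin{lemma}[Extension]
\label{l:ext}
Let $s$, $t$ and $f(\vec t)$ be covered, with $f\in\cF_i$.
\begin{enumerate}[(i)]
\item $\hpsi(f(\vec t))\conv_H f(\hpsi(\vec t))$.
\item If $s\ra t$, then $\hpsi(s)\conv_H\hpsi(t)$.
\item The term $t$ reduces to a term realizing $\hpsi(t)$.
\item $\hP$ is closed under subterms and $H$-rewriting, the values of its members lie in $A^i_n$, and $\rb{p}\join\rb{p'}$ whenever $p\in\hP$ and $p\ra_H p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds by (C2) or by definition, and (iii) follows from (C3).

We prove (ii) by induction on $s$. If $s\in T_n$, use (C1). Otherwise the root of $s$ is in $\cF_i$. For a step in an argument, use the induction hypothesis and (i). For a step $l\sigma\ra r\sigma$ at the root, let $\tau(x)=\hpsi(x\sigma)$. Repeated use of (i) gives $\hpsi(l\sigma)\conv_H l\tau\ra_H r\tau\conv_H\hpsi(r\sigma)$.

Item (iv) is an induction on $p$, starting from (C4). A step at the root of a term outside $P$ is an $R_i$-step $l\tau\ra r\tau$. There $\tau$ takes its values in $\hP$, and $\rb{l\tau}\ra\rb{r\tau}$.
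\end{proof}

\begin{lemma}[Existence of charts]
\label{l:chart}
Every finite set $Z\subseteq T_n$ closed under subterms has a chart. If $T_n$ contains no cycle, $G$ can be taken empty. If all constructors have arity at most one, $G$ can be taken to be a union of rings of periods of terms of $T_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, let $G$ be empty, let $\psi$ and $\nu$ be identities, and let $P$ consist of the constructor terms over the variables of $Z$.

Now let $T_{n+1}$ be confluent, $Z\subseteq T_{n+1}$ and $A=A^i_n$. We consider the finitely many classes of $T_{n+1}$ that meet $Z$. Such a class is
\begin{itemize}
\item \emph{native} if it meets $A$;
\item \emph{open} if it is not native and contains a constructor-rooted term of $Z$;
\item \emph{opaque} otherwise.
\end{itemize}
An open class $K$ has a constructor $c_K$ and children $K_1,\dots,K_m$, which meet $Z$. Draw edges from each open class to its children. An open class is \emph{looping} if it lies on a closed walk of this finite graph, and \emph{plain} otherwise.

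\smallskip
\textbf{Choice of reducts.}
We attach a finite set $M_K\subseteq K$ to each class, initially $Z\cap K$. Visit the plain classes, each one before its plain children. When visiting $K$, choose for every $w\in M_K$ a reduction $w\red c_K(w_1,\dots,w_m)$, and add each $w_j$ to $M_{K_j}$. The set $M_K$ does not change after this visit. When all visits are over, choose for each native class $K$ a common reduct $a_K\in A$ of the terms of $M_K$. This is possible because $K$ meets $A$ and $A$ is closed under rewriting.

\smallskip
\textbf{The layer below.}
Let $f(w_1,\dots,w_m)\in Z$, with $f\in\cF_i$, lie in a native class $K$. The classes $K_j$ of the $w_j$ are native, by Lemma~\ref{l:layers}(ii) if $f\in\cD_i$, and by Lemma~\ref{l:children}(i) if $f\in\cC$. The terms $a_K$ and $f(a_{K_1},\dots,a_{K_m})$ belong to $A$ and are reducts of $f(w_1,\dots,w_m)$. Choose reductions joining them; these stay in $A$.

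By the induction hypothesis there is a chart $(G',\nu',P',\psi')$, relative to $T_n$, that covers all the terms $a_K$ and all the terms in these finitely many joining reductions. Lemma~\ref{l:ext}(i,ii) gives
\begin{equation}
\label{e:native}
\hpsi'(a_K)\ \conv_{R_i\cup G'}\ f\big(\hpsi'(a_{K_1}),\dots,\hpsi'(a_{K_m})\big).
\end{equation}

\smallskip
\textbf{The chart.}
We extend $G'$ and $\nu'$ to $G$ and $\nu$, and define $\psi$ on classes. The strongly connected components of the graph are treated children first.
\begin{itemize}
\item If $K$ is native, let $\psi(K)=\hpsi'(a_K)$.
\item If $K$ is opaque, let $\psi(K)$ be a fresh variable $x_K$, and choose $\nu(x_K)\in K$.
\item If $K$ is plain, let $\psi(K)=c_K(\psi(K_1),\dots,\psi(K_m))$.
\item Let $S$ be a component made of looping classes, and let $L_1,\dots,L_h$ be the children of its members that are not in $S$. For each $K\in S$ add a fresh symbol $y_K$ with the rule
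\[
y_K(x_1,\dots,x_h)\ra c_K(u_1,\dots,u_m),
\]
where $u_j=y_{K_j}(x_1,\dots,x_h)$ if $K_j\in S$, and $u_j=x_e$ if $K_j=L_e$. Choose $\nu(y_K)\in K$, and let $\psi(K)=y_K(\psi(L_1),\dots,\psi(L_h))$.
\end{itemize}
For $w\in Z$, let $\psi(w)$ be the image of its class. Let $P$ be the least set that contains $\hP'$ and the variables $x_K$, is closed under $\cC$, and contains $y_K(p_1,\dots,p_h)$ whenever $p_e\in P$ and $\rb{p_e}\in L_e$ for all $e$.

\smallskip
\textbf{Verification.}
Condition (C1) holds with equality.

For (C2), let $f(\vec w)$ lie in $K$. If $K$ is native, use~\eqref{e:native}. Otherwise $f\in\cC$ by Lemma~\ref{l:layers}(ii), so $K$ is open, and the two sides are equal or related by one $G$-step.

For (C3), we show that every $w\in M_K$ reduces to a term realizing $\psi(K)$, following the order in which $\psi$ was defined. If $K$ is native, then $w\red a_K$ and Lemma~\ref{l:ext}(iii) applies. If $K$ is opaque or looping, then $w$ itself realizes $\psi(K)$. If $K$ is plain, use the reduction chosen for $w$ and the claim for the children.

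For (C4), the set $P$ is closed under subterms, and its values lie in $T_{n+1}$. We treat a step $p\ra_H p'$ by induction on the generation of $p$. The case $p\in\hP'$ is Lemma~\ref{l:ext}(iv), since the new symbols do not occur in $p$. The case of a constructor follows from the induction hypothesis. Let $p=y_K(\vec p)$. A step in $p_e$ keeps its value in $L_e$, by the induction hypothesis, and does not change $\rb{p}$. A step at the root gives a term $c_K(q_1,\dots,q_m)$ with $q_j\in P$ and $\rb{q_j}\in K_j$, whose value is again in $K$.

It remains to see that $\psi(K)\in P$. This is shown together with $\rb{\psi(K)}\in K$, in the order of definition. For a native class, the latter holds because a reduct of $a_K$ realizes $\psi(K)$. The other cases are immediate.

Finally, new rules are added only for looping classes, and these yield cycles. If all constructors have arity at most one, a looping component is a simple closed walk with no outside child. Its rules then form the ring of the period of one of its terms.
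\end{proof}

We now translate joinability back. The only difficulty comes from parameters. A term joinable with $\rb{y(\vec p)}$ produces, in place of $p_e$, some term of the right class, which may already have been reduced past a pattern that $p_e$ matches. In an overlay system such patterns cannot be destroyed.

\begin{lemma}[Lifting]
\label{l:lift}
Assume that $G$ has no parameters or that $R_i$ is overlay. If $s$ and $t$ are covered and $\hpsi(s)\join_H\hpsi(t)$, then $s\join t$.
\end{lemma}

\begin{proof}
It suffices to find a relation $\models$ between terms and members of $\hP$ with the following three properties. We write $u\models^* p$ when some reduct $u'$ of $u$ satisfies $u'\models p$.
\begin{enumerate}[(a)]
\item $u\Vdash p$ implies $u\models^* p$.
\item Finitely many terms related to $p$ have a common reduct related to $p$.
\item If $u\models p$ and $p\ra_H p'$, then $u\models^* p'$.
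\end{enumerate}
Indeed, let $q$ be a common reduct of $\hpsi(s)$ and $\hpsi(t)$. Then $s\models^* q$ and $t\models^* q$ by Lemma~\ref{l:ext}(iii), (a) and (c), and we conclude by (b).

\smallskip
\textbf{No parameters.}
Take $\Vdash$ for $\models$. Two terms realizing $p$ differ only at the atoms of $p$, so (b) follows from the confluence of $T_n$.

For (c), consider first a step $y\ra c(\vec y\,')$ of $G$. The atom $y$ belongs to $P$, so by (C4) the corresponding subterm of $u$ is joinable with $c(\rb{\vec y\,'})$. It therefore reduces to a term realizing $c(\vec y\,')$. Consider next a step $l\sigma\ra r\sigma$ of $R_i$. The corresponding subterm of $u$ is an instance of $\lin{l}$ in which every occurrence of a variable $x$ is replaced by a term realizing $x\sigma$. Make these terms equal by (b), and apply the rule.

\smallskip
\textbf{Overlay systems.}
For $p\in P$, let $u\models p$ mean that $u\in T_n$ and $u\join\rb{p}$. For $p=f(\vec p)\in\hP\setminus P$, let it mean that $u=f(\vec u)$ with $u_j\models p_j$ for all $j$. Property (b) follows as before. We need two further facts.

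\emph{Composition: if $f\in\cF_i$ and $u_j\models^* p_j$ for all $j$, then $f(\vec u)\models^* f(\vec p)$.}
This is clear if $f(\vec p)\notin P$. Otherwise all $p_j$ are in $P$, and each $u_j$ has a common reduct $w_j$ with $\rb{p_j}$. Then $f(\vec w)$ is a reduct of $\rb{f(\vec p)}\in T_n$, so $f(\vec w)\models f(\vec p)$. Since the atoms of $\hP$ are in $P$, composition implies (a).

\emph{Matching: let $m$ be a proper subterm of a lefthand side of $R_i$. If $u\models m\sigma$, then $u$ reduces to an instance of $\lin{m}$ in which every occurrence of a variable $x$ is replaced by a term related to $x\sigma$.}
We use induction on $m$. If $m$ is a variable there is nothing to prove, and if $m\sigma\notin P$ we pass to the arguments. Otherwise $u$ is joinable with $\rb{m\sigma}$, which is an instance of $\lin{m}$. No instance of $\lin{m}$ has a redex at a non-variable position of $\lin{m}$: the symbol there is in $\cF_i$, and $R_i$ is overlay. So a common reduct of $u$ and $\rb{m\sigma}$ is an instance of $\lin{m}$ in which each occurrence of $x$ is replaced by a reduct of $\rb{x\sigma}$. As $x\sigma\in P$, this proves the claim.

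We prove (c) by induction on $p$. If $p\in P$, then $u\models p'$ by (C4). Otherwise $p=f(\vec p)$ and $u=f(\vec u)$. For a step in an argument, use the induction hypothesis and composition. For a step $l\sigma\ra r\sigma$ at the root, apply matching to the arguments of $l$, and make the instances of each variable equal by (b). We obtain $u\red l\tau\ra r\tau$ with $x\tau\models x\sigma$ for every variable $x$ of $l$. Composition gives $r\tau\models^* r\sigma$.
\end{proof}

\begin{corollary}
\label{c:layer}
Assume that every finite subset of $T_n$ closed under subterms has a chart such that $H$ is confluent and Lemma~\ref{l:lift} applies. Then $A^i_n$ is confluent.
\end{corollary}

\begin{proof}
Given two reductions from a term of $A^i_n$, ending in $s$ and $t$, take such a chart covering all their terms. Then $\hpsi(s)\conv_H\hpsi(t)$ by Lemma~\ref{l:ext}(ii). So these terms are joinable in $H$, and $s\join t$ by Lemma~\ref{l:lift}.
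\end{proof}

\section{Constructor-sharing systems}
\label{s:main}

\paragraph*{\bf Acyclic systems}

We can now prove our main result.

\begin{theorem}
\label{t:acyclic}
A finite union of confluent acyclic $\cC$-systems is confluent and acyclic.
\end{theorem}

\begin{proof}
We show by induction on $n$ that $T_n$ is confluent and contains no cycle $t\join\kappa[t]$. This is clear for $T_0$, whose terms are irreducible.

Assume it for $T_n$. By Lemma~\ref{l:chart} there are charts with $G$ empty, that is, with $H=R_i$. So each $A^i_n$ is confluent by Corollary~\ref{c:layer}, and $T_{n+1}$ is confluent by Lemma~\ref{l:layers}(iii).

Suppose that $T_{n+1}$ contains a cycle $t\join\kappa[t]$. By Lemma~\ref{l:children}(ii) we may assume that $\kappa[t]\in A^i_n$ for some $i$. Take a chart with $G$ empty that covers the joining reductions. Lemma~\ref{l:ext}(ii) and (i) give
\[
\hpsi(t)\ \conv_{R_i}\ \hpsi(\kappa[t])\ \conv_{R_i}\ \kappa'[\hpsi(t)],
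\]
where the guard $\kappa'$ is obtained by applying $\hpsi$ to the side arguments of $\kappa$. This is a cycle of $R_i$, a contradiction.

Every term lies in some $T_n$, so the union is confluent. A cycle of the union would then be joinable within some $T_n$, so there is none.
\end{proof}

By Example~\ref{e:acyclic}, this contains Toyama's theorem, the case of confluent normalizing systems, and the case of systems without collapsing or constructor-lifting rules. It also shows that the rule for $\mathit{from}$ can be added to any terminating confluent system, linear or not. None of the earlier modularity results gives this. The hypothesis cannot be weakened:

\begin{corollary}
\label{c:acyclic}
The following are equivalent for a $\cC$-system $R$.
\begin{enumerate}[(i)]
\item $R$ is confluent and acyclic.
\item $R\cup S$ is confluent for every confluent acyclic $\cC$-system $S$.
\item $R\cup S$ is confluent for every terminating confluent $\cC$-system $S$.
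\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:acyclic} shows that (i) implies (ii), and Example~\ref{e:acyclic} that (ii) implies (iii). Assume (iii). Taking $S$ empty shows that $R$ is confluent. Suppose that $t\conv_R\kappa[t]$ is a cycle. Let $\kappa^\circ$ be $\kappa$ with its side arguments replaced by distinct fresh variables, and let
\[
S=\{f(x,x)\ra a,\ f(x,\kappa^\circ[x])\ra b\}
\]
with $f,a,b$ fresh. This system terminates and, because of the occur-check, has no critical pair. It is therefore confluent. But in $R\cup S$ we have $a\leftarrow f(t,t)\conv f(t,\kappa[t])\ra b$, where $a$ and $b$ are distinct normal forms.
\end{proof}

\paragraph*{\bf Cyclically confluent systems}

A left-linear component never compares its arguments, and can be treated without charts.

\begin{lemma}
\label{l:ll}
If $R_i$ is left-linear and confluent and $T_n$ is confluent, then $A^i_n$ is confluent.
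\end{lemma}

\begin{proof}
For $n=0$ the set $A^i_0$ consists of the terms over $\cF_i$. Let $n>0$. Call a term \emph{tall} if it lies in $T_n\setminus T_{n-1}$ and its root is in some $\cD_j$ with $j\neq i$. On $A^i_n$, let $\alpha$ consist of the steps whose redex is not contained in a tall subterm. Let $\beta$ replace all maximal tall subterms simultaneously by arbitrary reducts.

Replacing the maximal tall subterms of $t\in A^i_n$ by distinct fresh variables, we write $t=t^\circ\theta$ with $t^\circ\in A^i_{n-1}$. The fresh variables have only symbols of $\cF_i$ above them, in $t^\circ$ and in all its reducts. Since $R_i$ is left-linear, the $\alpha$-reductions of $t$ are exactly the $\theta$-instances of the reductions of $t^\circ$. As $A^i_{n-1}\subseteq T_n$ is confluent, so is $\alpha$.

Moreover, $\beta$ commutes with $\alpha^*$. A $\beta$-step from $t$ leads to $t^\circ\theta'$, where $\theta$ reduces to $\theta'$. If $t^\circ\red s^\circ$, then $s^\circ\theta\mathrel{\beta}s^\circ\theta'$ and $t^\circ\theta'\mathrel{\alpha^*}s^\circ\theta'$.

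Consider now two $\beta$-steps from the same term. The two reducts of each maximal tall subterm $w$ are joinable in $T_n$. By Lemma~\ref{l:layers}, $w$ and its reducts lie in some $A^j_{n-1}$ with $j\ne i$. Each of these reducts is therefore a constructor context around tall terms and terms of $T_{n-1}$. Any further reduction acts separately on these components, so it is a $\beta$-step followed by $\alpha$-steps. The two $\beta$-steps can thus be joined by $\beta\alpha^*$ on both sides.

Together with commutation and the confluence of $\alpha$, this gives the diamond property for $\beta\alpha^*$. Since ${\ra}\subseteq\beta\alpha^*\subseteq{\red}$ on $A^i_n$, the lemma follows.
\end{proof}

\begin{theorem}
\label{t:cyclic}
Assume that each of the $\cC$-systems $R_1,\dots,R_k$ is either left-linear and confluent, or overlay and cyclically confluent. Then their union is cyclically confluent.
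\end{theorem}

\begin{proof}
A cyclic system is left-linear and confluent, so it can be added as one more component. It is therefore enough to prove confluence. Assume that $T_n$ is confluent. For a left-linear component, $A^i_n$ is confluent by Lemma~\ref{l:ll}. For an overlay component, it is confluent by Lemma~\ref{l:chart} and Corollary~\ref{c:layer}. Hence $T_{n+1}$ is confluent, and we conclude by induction.
\end{proof}

Since cyclic systems are orthogonal, and orthogonal systems are left-linear and confluent, this condition is also optimal.

\begin{corollary}
\label{c:cyclic}
The following are equivalent for an overlay $\cC$-system $R$.
\begin{enumerate}[(i)]
\item $R$ is cyclically confluent.
\item $R\cup S$ is confluent for every left-linear confluent $\cC$-system $S$.
\item $R\cup S$ is confluent for every orthogonal $\cC$-system $S$.
\end{enumerate}
\end{corollary}

\paragraph*{\bf Unary constructors}

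Corollaries~\ref{c:acyclic} and~\ref{c:cyclic} describe two extremes, with one half of NKH in each. Between them, a system may produce some cycles and tolerate those only. For constructors of arity at most one, this accounts for all possible answers to Problem~59.

A class $\cM$ of $\cC$-systems is \emph{modular} if every finite union of copies of its members, with private symbols renamed apart, is confluent. Let $\Pi$ be a set of non-empty words of unary constructors. A $\cC$-system $R$ is \emph{$\Pi$-safe} if, for every finite union $G$ of rings of words of $\Pi$, the system $R\cup G$ is confluent and all its periods belong to $\Pi$.

\begin{theorem}
\label{t:unary}
Assume that all symbols of $\cC$ have arity at most one. A class of $\cC$-systems is modular if and only if there is a set $\Pi$ such that all its members are $\Pi$-safe.
\end{theorem}

\begin{proof}
\textbf{Sufficiency.}
Let $R_1,\dots,R_k$ be $\Pi$-safe. We show by induction that $T_n$ is confluent and that the periods of its terms are in $\Pi$. The set $T_0$ is confluent and has no periods. Assume the claim for $T_n$. Lemma~\ref{l:chart} provides charts in which $G$ is a union of rings of words of $\Pi$. Then $G$ has no parameters and $H$ is confluent. So all $A^i_n$ are confluent by Corollary~\ref{c:layer}, and so is $T_{n+1}$.

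Let $t\in T_{n+1}$ have period $\pi$. By Lemma~\ref{l:children}(ii) we may assume that $t\in A^i_n$. Take such a chart covering reductions that join $t$ and $\pi(t)$, and also the terms $\rho(t)$ for all prefixes $\rho$ of $\pi$. By Lemma~\ref{l:ext}, $\hpsi(t)\conv_H\pi(\hpsi(t))$. So $\hpsi(t)$ has a period $\rho$ in $H$, which is a prefix of $\pi$ and belongs to $\Pi$. By Lemma~\ref{l:ext}(i) and the confluence of $H$, we have $\hpsi(t)\join_H\hpsi(\rho(t))$. Lemma~\ref{l:lift} gives $t\join\rho(t)$, hence $\pi=\rho\in\Pi$.

\smallskip
\textbf{Necessity.}
Let $\cM$ be modular, and let $\Pi$ be the set of all periods that occur in finite unions of copies of its members. Let $R\in\cM$, and let $G$ be a finite union of rings of words of $\Pi$.

For each ring, with constants $y_1,\dots,y_m$ and word $c_1\cdots c_m$, choose such a finite union $S'$ and a term $t$ of that period in $S'$. Put $e(y_j)=c_j\cdots c_m(t)$, and let $K_{y_j}$ be the class of this term among the terms of $S'$. These $m$ classes are distinct, since otherwise $t$ would have a shorter period. Take the systems $S'$ of different rings with disjoint private symbols, and let $S$ be their union. Then $R\cup S$ is confluent. Extend $e$ homomorphically to the terms of $R\cup G$. It maps conversions of $R\cup G$ to conversions of $R\cup S$.

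Every member of $K_y$ has the form $\rho(w)$, where $\rho$ is a possibly empty word and $w$ has a private root, since a constructor term has no period. Moreover $w\in K_{y'}$ for a unique $y'$, and $y\red_G\rho(y')$. Consider the terms built with symbols of $R$ from variables and members of the classes $K_y$. They form a set closed under $R\cup S$. Project them to terms of $R\cup G$, by replacing each maximal subterm whose root is private to $S$ by the constant of its class. An $R$-step projects to an $R$-step, and an $S$-step to a $G$-reduction. Furthermore, every term $s$ of $R\cup G$ reduces in $G$ to the projection of $e(s)$.

Consequently, for terms $s,s'$ of $R\cup G$,
\[
s\conv_{R\cup G}s'\ \Longrightarrow\ e(s)\join_{R\cup S}e(s')\ \Longrightarrow\ s\join_{R\cup G}s' .
\]
So $R\cup G$ is confluent, and the three statements are equivalent. In particular $s$ and $e(s)$ have the same period, which is therefore in $\Pi$.
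\end{proof}

Taking for $\Pi$ the set of all words shows that, for such constructors, cyclically confluent systems have a confluent union whether or not they are overlay.

\paragraph*{\bf Testing cyclic confluence via cyclic critical pairs}

We recall the main theorem of~\cite{LJO15} in the special case we need. Call a symbol \emph{defined} if it is the root of a lefthand side, and consider a constructor system, that is, one whose lefthand sides have no defined symbol below the root. Such a system is layered in the sense of~\cite{LJO15}. Unifying the lefthand sides of two rules $l\ra r$ and $l'\ra r'$ without occur-check yields, when it succeeds, a substitution $\eta$ and a set of cyclic equations. The \emph{cyclic critical pair} $\langle r\eta,r'\eta\rangle$ has a \emph{cyclic-joinable decreasing diagram} if its two terms reduce to terms that are equal modulo the congruence closure of these equations, by reductions that are decreasing for a fixed indexing of the rules. The \emph{rank} of a term is the largest number of nested instances of linearized lefthand sides. The theorem states that the system is confluent if no step increases the rank and all cyclic critical pairs have such diagrams.

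A constructor system is \emph{nesting-free} if no righthand side has a defined symbol below another one.

\begin{corollary}
\label{c:cp}
Assume that each of $R_1,\dots,R_k$ is either left-linear and confluent, or a nesting-free constructor system whose cyclic critical pairs have cyclic-joinable decreasing diagrams. Then their union is confluent.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:cyclic}, it suffices to show that a system $R$ of the second kind is cyclically confluent. Let $G$ be a cyclic system. Add to $R\cup G$ the rule $f(\vec x)\ra f(\vec x)$ for each defined symbol $f$ of $R$; this does not affect confluence. The rank is now the largest number of defined symbols on a path. No step increases it, because $R$ and $G$ are nesting-free. Each new critical pair consists of the two sides of a rule of $R$, and is closed by that rule in one step, which is decreasing. The theorem of~\cite{LJO15} applies.
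\end{proof}

\begin{example}
Let $\cC=\{c,p\}$, and let
\begin{align*}
R_1&=\{f(x,x)\ra p(x,x),\ f(x,c(x))\ra q(x),\ q(x)\ra p(c(x),x)\},\\
R_2&=\{g\ra c(g),\ h(x)\ra p(h(h(x)),x)\}.
\end{align*}
The system $R_1$ has one cyclic critical pair, $\langle p(x,x),q(y)\rangle$ with the equations $x=c(y)$ and $y=c(y)$. It is closed by the third rule, to which we give the least index. The system $R_2$ is orthogonal, so $R_1\cup R_2$ is confluent. This union is neither left-linear nor right-linear, and its cyclic overlap is realized by $g$. It is rank increasing and not weakly shallow, and $R_1$ does not terminate relative to $R_2$.
\end{example}

One might hope that cyclic critical pairs alone determine cyclic confluence, at least for terminating systems. They do not, as we see by equipping Klop's non-confluent system~\cite{Klop80} with a counter.

\begin{example}
Let $\cC=\{c\}$ and
\[
R=\{d(x,x)\ra e,\ \ h(c(z),x)\ra d(x,h(z,x)),\ \ k(c(z))\ra h(z,k(z))\}.
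\]
This constructor system terminates, by the recursive path order with $k>h>d>e$. It has no overlap even after linearization. It is thus confluent and acyclic, and can be combined with every confluent acyclic system. Now add $g\ra c(g)$. Then
\[
k(g)\red h(g,k(g))\red d(k(g),h(g,k(g)))\red d(h(g,k(g)),h(g,k(g)))\ra e ,
\]
and hence also $k(g)\red h(g,e)$. Every reduct of $h(g,e)$ has the form $d(e,\dots d(e,h(c^j(g),e))\dots)$, so none of them is the normal form $e$. Therefore $R$ is not cyclically confluent.
\end{example}

\section{Conclusion}
\label{s:conclusion}

Whenever confluent systems that share constructors have a non-confluent union, one of them already contains a cycle, as in NKH. Excluding cycles is the weakest modular condition that admits all terminating confluent systems. Among overlay systems, tolerating cycles is the weakest one that admits all orthogonal systems. For constructors of arity at most one, every modular condition is a combination of the two. All three results rest on charts, which require neither linearity nor any form of normalization.

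One case is not settled here. We do not know whether cyclic confluence is modular for components that are neither left-linear nor overlay, when some shared constructor has two or more arguments. The obstacle is the one described before Lemma~\ref{l:lift}. A partner may release the elements of a cyclic stream in ever more reduced forms, while a non-overlay rule may need to match an element before it is reduced. Extending Theorem~\ref{t:unary} to arbitrary arities would also require a notion of period that records the side arguments of a cycle.

\begin{thebibliography}{99}
\bibitem{BHS89} H.-J. B\"urckert, A. Herold and M. Schmidt-Schau\ss. On equational theories, unification, and (un)decidability. \emph{J. Symb. Comput.} 8, 1989.
\bibitem{Dershowitz97} N. Dershowitz. Innocuous constructor-sharing combinations. In \emph{RTA}, 1997.
\bibitem{DJK93} N. Dershowitz, J.-P. Jouannaud and J. W. Klop. More problems in rewriting. In \emph{RTA}, 1993. See also Problem 59 of the RTA List of Open Problems.
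\bibitem{FMZO15} B. Felgenhauer, A. Middeldorp, H. Zankl and V. van Oostrom. Layer systems for proving confluence. \emph{ACM Trans. Comput. Log.} 16(2), 2015.
\bibitem{Gramlich94} B. Gramlich. Generalized sufficient conditions for modular termination of rewriting. \emph{Appl. Algebra Eng. Commun. Comput.} 5, 1994.
\bibitem{Huet80} G. Huet. Confluent reductions: abstract properties and applications to term rewriting systems. \emph{J. ACM} 27(4), 1980.
\bibitem{JT08} J.-P. Jouannaud and Y. Toyama. Modular Church-Rosser modulo: the complete picture. \emph{Int. J. Software and Informatics} 2(1), 2008.
\bibitem{KH12} D. Klein and N. Hirokawa. Confluence of non-left-linear TRSs via relative termination. In \emph{LPAR}, 2012.
\bibitem{Klop80} J. W. Klop. \emph{Combinatory Reduction Systems}. Mathematical Centre Tracts 127, 1980.
\bibitem{KMTV94} J. W. Klop, A. Middeldorp, Y. Toyama and R. de Vrijer. Modularity of confluence: a simplified proof. \emph{Inf. Process. Lett.} 49, 1994.
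\bibitem{KO92} M. Kurihara and A. Ohuchi. Modularity of simple termination of term rewriting systems with shared constructors. \emph{Theor. Comput. Sci.} 103, 1992.
\bibitem{LJO15} J. Liu, J.-P. Jouannaud and M. Ogawa. Confluence of layered rewrite systems. In \emph{CSL}, 2015. arXiv:1509.04699.
\bibitem{MT93} A. Middeldorp and Y. Toyama. Completeness of combinations of constructor systems. \emph{J. Symb. Comput.} 15, 1993.
\bibitem{Ohlebusch94} E. Ohlebusch. On the modularity of confluence of constructor-sharing term rewriting systems. In \emph{CAAP}, 1994.
\bibitem{RV80} J.-C. Raoult and J. Vuillemin. Operational and semantic equivalence between recursive programs. \emph{J. ACM} 27(4), 1980.
\bibitem{SOO26} M. Sakai, M. Ogawa and M. Oyamaguchi. A new method for proving confluence on abstract reduction systems: confluence of non-E-overlapping weakly-shallow TRSs. arXiv:2610.09572, 2026.
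\bibitem{Terese} Terese. \emph{Term Rewriting Systems}. Cambridge University Press, 2003.
\bibitem{Toyama87} Y. Toyama. On the Church-Rosser property for the direct sum of term rewriting systems. \emph{J. ACM} 34(1), 1987.
\end{thebibliography}

\end{document}
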